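# A short proof of Kim's theorems on the holomorphic extension of Laplacians and their determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-H. Kim proved that $\log\det'\Delta$ extends holomorphically from Teichmüller space to quasi-Fuchsian space, and that near the diagonal the extension comes from the determinant of a holomorphic family of elliptic operators. We prove both results by analytically continuing one classical identity, the product formula for the Selberg zeta function. The proof also shows that the extension is a zeta-regularized determinant at every point.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g>1$, and fix a hyperbolic structure $X_0=\mathbb H/G$ on it. Let $M$ be the space of smooth Beltrami differentials $\mu$ on $X_0$ with $\|\mu\|_\infty<1$. Let $f^\mu:\mathbb H\to\mathbb H$ be the quasiconformal map with coefficient $\mu$ that fixes $0,1,\infty$. Put
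$$P=M\times\overline M,\qquad QF(S)=\mathrm{Teich}(S)\times\overline{\mathrm{Teich}(S)}.$$
The bar denotes the conjugate complex structure, so $t(\mu,\nu)=(t\mu,\bar t\nu)$. Teichmüller space is the diagonal of $QF(S)$.

The two main theorems of Kim [K] are the following.

**Theorem 1.** *The function $\log\det'\Delta$ on $\mathrm{Teich}(S)$ has a unique holomorphic extension to $QF(S)$.*

**Theorem 2.** *There is a unique family of second order elliptic operators $\Delta_p$ on $S$, $p=(\mu,\nu)\in P$, such that:*

1. *$\Delta_p$ depends holomorphically on $p$;*
2. *$\Delta_{(\mu,\mu)}$ lifts to the pull-back by $f^\mu$ of the hyperbolic Laplacian $(z-\bar z)^2\partial_z\partial_{\bar z}$;*
3. *given $0<k<1$ and $E>0$, there is $\epsilon>0$ such that $\det'\Delta_p$ is defined and holomorphic on the set where $\mu,\nu$ have sup norm less than $k$, $C^2$ norm less than $E$, and $\|\mu-\nu\|_{C^2}<\epsilon$.*

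**Previous work.** Kim's proofs are the simplest I know of. He derives Theorem 1 from two substantial results: the Belavin–Knizhnik formula of Wolpert and Zograf–Takhtajan [ZT], and Platis's holomorphic extension of the Weil–Petersson form [P]. He constructs a potential for the extended form and combines it with period matrices. He proves Theorem 2 separately, using quantitative estimates for quasiconformal maps, a perturbative eigenvalue bound, and the variation formula for determinants.

McIntyre and Teo [MT] later studied the Selberg products $Z(n)$ of quasi-Fuchsian groups at integers $n\ge2$, where they converge. They used these products and the local index theorem to factorize determinants of Laplacians on $n$-differentials. The scalar Laplacian corresponds to $n=1$, outside the range of convergence.

**What is new.** We obtain both theorems from one identity, formula (6) below. We use no curvature formula, Weil–Petersson geometry, period matrices, or variation formula for determinants, and none of the estimates of [K]. The only theorem about $\det'\Delta$ that we quote concerns a single hyperbolic surface. We also remove the restriction in Theorem 2(3).

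**Theorem 3.** *For every $p\in P$, some sector about the negative real axis contains only finitely many eigenvalues of $\Delta_p$. Cut the plane along a ray in this sector that misses the nonzero eigenvalues $\lambda_j(p)$, and put*
$$\zeta_p(w)=\sum_j\lambda_j(p)^{-w},\qquad \operatorname{Re}w>1,$$
*counting algebraic multiplicity. Then $\zeta_p$ continues meromorphically to $\mathbb C$ and is regular at $0$. Moreover $\exp(-\zeta_p'(0))=e^{L(p)}$, where $L$ is the lift to $P$ of the extension in Theorem 1.*

The idea is as follows. On a hyperbolic surface, the Selberg product over lengths and the canonical product over eigenvalues differ by a universal factor and by a factor $e^{L+b\lambda}$, where $L=\log\det'\Delta$. For large $\lambda$, both products make sense off the diagonal. Their ratio remains exponential in $\lambda$, and we read off $L$.

## 2. Classical facts

On Fréchet spaces, holomorphic means continuous and holomorphic on complex lines. For $0<k\le1$, let $P_k\subset P$ be the convex open set where $\|\mu\|_\infty,\|\nu\|_\infty<k$.

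**Identity principle.** *A holomorphic function on $P_k$ that vanishes on the diagonal is zero.*

Indeed, compose it with $(a,b)\mapsto(\mu+a(\nu-\mu),\,\mu+\bar b(\nu-\mu))$. The result is holomorphic on a convex domain in $\mathbb C^2$ and vanishes for $b=\bar a$. Its Taylor series at the origin is therefore zero, so it vanishes at $(0,1)$.

**(A) Simultaneous uniformization** [AB, B, EE]. For $p=(\mu,\nu)$, let $f_p$ be the quasiconformal map of the sphere that fixes $0,1,\infty$ and has coefficient $\mu(z)$ on $\mathbb H$ and $\overline{\nu(\bar z)}$ on the lower half-plane. It depends holomorphically on $p$ in the topology of locally uniform convergence on $\mathbb C$.

Off $\mathbb R$ we have interior regularity [AIM, Ch. 15]: for $m\ge1$, a $C^m$ coefficient gives a $C^m$ diffeomorphism, which depends continuously in $C^m_{\rm loc}$ on $p\in C^m$. By Cauchy's formula, $p\mapsto f_p$ is therefore holomorphic into $C^\infty(\mathbb C\setminus\mathbb R)$.

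For $\gamma\in G$, the map $\rho_p(\gamma)=f_p\gamma f_p^{-1}$ is a Möbius transformation. The conjugacy class of the representation $\rho_p$ depends only on the image of $p$ in $QF(S)$. The projection $P\to QF(S)$ is a holomorphic surjection with connected fibres and local holomorphic sections.

**(B) Selberg's zeta function** [Sa, V]. Throughout, $s$ and $\lambda$ are related by
$$s=\tfrac12+\sqrt{\lambda+\tfrac14},\qquad \lambda=s(s-1).$$
Let $X$ be a closed hyperbolic surface of genus $g$, with primitive closed geodesics of lengths $\ell_\gamma$. For $s>1$, the product $Z_X(s)=\prod_\gamma\prod_{m\ge0}(1-e^{-(s+m)\ell_\gamma})$ converges absolutely. The Selberg trace formula gives
$$\det(\Delta_X+\lambda)=\Phi(\lambda)Z_X(s),$$
where $\Phi$ depends only on $g$ and is positive and real analytic for $\lambda>-1/4$. Equivalently, if $\lambda_j$ are the nonzero eigenvalues, there is a real number $b_X$ such that
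$$\Phi(\lambda)Z_X(s)=\lambda\,e^{\log\det'\Delta_X+b_X\lambda}\prod_j\Big(1+\frac\lambda{\lambda_j}\Big)e^{-\lambda/\lambda_j}\qquad(\lambda>0).\tag{1}$$
Indeed, the logarithms of $\det(\Delta_X+\lambda)/\lambda$ and of the last product have the same second derivative, $-\sum_j(\lambda+\lambda_j)^{-2}$. At $\lambda=0$ they equal $\log\det'\Delta_X$ and $0$.

**(C) Hilbert–Schmidt determinants** [Si, Chs. 1, 9]. Let $T$ be a Hilbert–Schmidt operator with eigenvalues $\tau_j$, counted with algebraic multiplicity. Then $\det_2(1+T)=\prod_j(1+\tau_j)e^{-\tau_j}$ is a holomorphic function of $T$ in the Hilbert–Schmidt norm. If $T$ lies in the Schatten class $\mathcal S_r$, then $\sum_j|\tau_j|^r<\infty$.

## 3. Proof of Theorem 1

### Step 1. The product over eigenvalues

For $z\in\mathbb H$ put $u(z)=f_p(z)$ and $v(z)=f_p(\bar z)$. Then $u-v$ never vanishes, $u$ preserves orientation, and $v$ reverses it. The forms
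$$du=u_z\,(dz+\mu\,d\bar z),\qquad dv=v_{\bar z}\,(d\bar z+\bar\nu\,dz)$$
are pointwise linearly independent over $\mathbb C$, since $|\mu\bar\nu|<1$. Let $\partial_u,\partial_v$ be the dual complex vector fields. They commute because $du$ and $dv$ are closed. Define
$$\Delta_p=(u-v)^2\,\partial_u\partial_v,\qquad \omega_p=\frac{-2i\,du\wedge dv}{(u-v)^2}.$$
Define a complex-linear operator $\star$ on $1$-forms by $\star du=-i\,du$ and $\star dv=i\,dv$. Then
$$(\Delta_p\varphi)\,\omega_p=-d\star d\varphi.\tag{2}$$
These are the Laplacian, area form and Hodge star of the "Bers metric" $-4\,du\,dv/(u-v)^2$ of Bonsante and El Emam [BE].

Precomposing with $\gamma\in G$ changes $u$ and $v$ by the same Möbius map $\rho_p(\gamma)$. This preserves $\omega_p$ and $\star$, so $\omega_p$, $\star$ and $\Delta_p$ descend to $S$. By (A), they depend holomorphically on $p$.

On the diagonal, $u=f^\mu$ and $v=\bar u$, so we recover the hyperbolic Laplacian and area form. Gauss–Bonnet and the identity principle give $\int_S\omega_p=4\pi(g-1)$ for all $p$.

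The principal symbol of $\Delta_p$ at $\xi=\xi_u\,du+\xi_v\,dv$ is
$$-(u-v)^2\,\xi_u\xi_v.\tag{3}$$
A nonzero real covector is not a multiple of $du$ or of $dv$, so $\Delta_p$ is elliptic.

**Lemma 4.** *For every $p\in P$, the map $\Delta_p:W^{2,2}(S)/\mathbb C\to L^2(S)/\mathbb C$ is invertible.*

*Proof.* These maps form a continuous family of Fredholm operators, invertible at $p=0$. They all have index zero, so it suffices to prove injectivity.

Suppose $\Delta_p\varphi$ is a constant $c$. Then $\varphi$ is smooth. Integrating (2) gives $c\int\omega_p=0$, so $c=0$. Stokes' theorem now gives $\int d\bar\varphi\wedge\star d\varphi=0$. Write $d\varphi=\alpha+\beta$, with $\alpha$ a multiple of $du$ and $\beta$ a multiple of $dv$. The cross terms in $(\bar\alpha+\bar\beta)\wedge(-i\alpha+i\beta)$ have purely imaginary sum, so
$$\operatorname{Re}\,(d\bar\varphi\wedge\star d\varphi)=i\,\alpha\wedge\bar\alpha+i\,\bar\beta\wedge\beta.$$
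Both terms are nonnegative, because $u$ preserves orientation and $v$ reverses it. Hence $\alpha=\beta=0$, and $\varphi$ is constant. $\square$

(This positivity is also noted by Kontsevich and Segal [KS, §2].)

Regard $T_p=\Delta_p^{-1}$ as an operator on $L^2(X_0)/\mathbb C$. Its eigenvalues are the $1/\lambda_j(p)$. Write $T_p=T_0\,(\Delta_0\Delta_p^{-1})$. The second factor is a holomorphic family of bounded operators. By Weyl's law on $X_0$, the first factor lies in $\mathcal S_r$ for every $r>1$. By (C),
$$\sum_j|\lambda_j(p)|^{-r}<\infty\qquad(r>1),\tag{4}$$
and the function
$$D_p(\lambda)={\det}_2(1+\lambda T_p)=\prod_j\Big(1+\frac{\lambda}{\lambda_j(p)}\Big)e^{-\lambda/\lambda_j(p)}$$
is holomorphic on $P\times\mathbb C$, with $D_p(0)=1$.

### Step 2. The product over lengths

Let $\gamma$ run over the primitive conjugacy classes of $G$. The map $\rho_p(\gamma)$ is topologically conjugate to $\gamma$, so it is loxodromic. Its multiplier $q_\gamma(p)$ at the attracting fixed point is holomorphic in $p$, and $0<|q_\gamma|<1$.

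Since $P$ is convex, we can write $q_\gamma=e^{-\ell_\gamma}$, where $\ell_\gamma$ is holomorphic on $P$ and equals the geodesic length on the diagonal. We have $\operatorname{Re}\ell_\gamma>0$. The function $q_\gamma$ is constant on the connected fibres of $P\to QF(S)$, and hence so is $\ell_\gamma$.

**Lemma 5.** *For each $k<1$ there is a region $\Sigma=\{|\lambda|>R,\ |\arg\lambda|<\eta\}$, with $0<\eta<\pi/2$, such that*
$$W_p(\lambda)=\sum_\gamma\sum_{m\ge0}\log\big(1-e^{-(s+m)\ell_\gamma(p)}\big)$$
*converges uniformly on $P_k\times\Sigma$. The sum is holomorphic and is $O(e^{-a\sqrt{|\lambda|}})$ for some $a>0$.*

*Proof.* For $p\in P_k$, the function $t\mapsto\ell_\gamma(tp/k)/\ell_\gamma(0)$ maps the unit disc into the right half-plane and sends $0$ to $1$. By the Schwarz lemma at $t=k$, the ratio $\ell_\gamma(p)/\ell_\gamma(0)$ lies in $\{x:|x-1|\le k|x+1|\}$. This is a compact subset of the right half-plane. So there are $c>0$ and $\eta\in(0,\pi/2)$, depending only on $k$, such that
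$$\operatorname{Re}\big((s+m)\ell_\gamma(p)\big)\ge c\,(|s|+m)\,\ell_\gamma(0)\qquad(|\arg s|\le\eta,\ m\ge0).\tag{5}$$
If $|\arg\lambda|<\eta$, then $|\arg s|<\eta$ and $|s|\ge\sqrt{|\lambda|}$. Since $\sum_\gamma e^{-2\ell_\gamma(0)}<\infty$ and $\min_\gamma\ell_\gamma(0)>0$, the lemma follows with $R=(2/c)^2$. $\square$

Put $Z_p(s)=e^{W_p(\lambda)}$. On the diagonal this is Selberg's zeta function.

### Step 3. Comparing the products

**Proposition 6.** *There are holomorphic functions $L,b$ on $P$, with $L=\log\det'\Delta$ on the diagonal, such that for each $p\in P$ and all sufficiently large real $\lambda$,*
$$\Phi(\lambda)\,Z_p(s)=\lambda\,e^{L(p)+b(p)\lambda}\,D_p(\lambda).\tag{6}$$

*Proof.* Fix $k<1$ and take $R$ from Lemma 5. For each real $\lambda>R$, the function
$$F_p(\lambda)=\frac{\lambda\,D_p(\lambda)}{\Phi(\lambda)\,Z_p(s)}$$
is holomorphic in $p\in P_k$. On the diagonal it equals $e^{-\log\det'\Delta_X-b_X\lambda}$, by (1). The identity principle therefore gives
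$$F_p(x)\,F_p(y)=F_p\Big(\frac{x+y}2\Big)^2\qquad(p\in P_k,\ x,y>R).$$
If $F_p(x)=0$ for some $x$, then varying $y$ shows that $F_p$ vanishes on a half-line. The entire function $D_p$ then vanishes identically, contradicting $D_p(0)=1$. So $F_p(\lambda)$ is never zero.

Since $P_k$ is convex, for each $\lambda>R$ there is a branch of $\log F_p(\lambda)$ that is holomorphic in $p$ and real on the diagonal. Let $-L(p)-b(p)\lambda$ be the affine function of $\lambda$ that agrees with this branch at $R+1$ and $R+2$. Then $L$ and $b$ are holomorphic on $P_k$. On the diagonal they equal $\log\det'\Delta_X$ and $b_X$.

For each $\lambda>R$, the equation $\log F_p(\lambda)=-L(p)-b(p)\lambda$ holds on the diagonal, and hence on $P_k$. This is (6). By the identity principle, the functions $L,b$ obtained for different $k$ agree, so they are defined on $P=\bigcup_{k<1}P_k$. $\square$

By (6), $e^{L(p)}$ is the value at $0$ of the unique entire function of $\lambda$ that equals $\Phi(\lambda)Z_p(s)/\lambda$ for large real $\lambda$. It is therefore determined by the numbers $\ell_\gamma(p)$, and so it is constant on each fibre of $P\to QF(S)$.

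The fibres are connected, so $L$ itself descends to $QF(S)$. It is holomorphic there because the projection has local holomorphic sections. Uniqueness follows by lifting to $P$ and applying the identity principle. This proves Theorem 1. $\blacksquare$

## 4. Proofs of Theorems 3 and 2

**Proof of Theorem 3.** We apply a Mellin transform to (6), as Voros [V] does for real spectra. Fix $p\in P_k$ with $k<1$, and take $\Sigma$ and $\eta$ from Lemma 5. Dividing (6) at $p$ by (6) at $0$ gives
$$e^{L(p)-L(0)+(b(p)-b(0))\lambda}\,\frac{D_p(\lambda)}{D_0(\lambda)}=e^{W_p(\lambda)-W_0(\lambda)}\tag{7}$$
for large real $\lambda$. The zeros of $D_0$ are negative, so both sides are holomorphic in $\Sigma$, and (7) holds throughout $\Sigma$.

Thus none of the zeros $-\lambda_j(p)$ of $D_p$ lies in $\Sigma$, and only finitely many lie in the sector $|\arg\lambda|<\eta$. This proves the first assertion.

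Choose a ray $I=e^{i\theta}[0,\infty)$, with $|\theta|<\eta$, that misses these zeros. We cut along $-I$, taking $\arg\lambda_j\in(\theta-\pi,\theta+\pi)$. The angles between $I$ and the points $-\lambda_j$ are bounded away from zero. So, for the eigenvalues of both $\Delta_p$ and $\Delta_0$, there is $c>0$ with
$$|\lambda+\lambda_j|\ge c\,(|\lambda|+|\lambda_j|)\qquad(\lambda\in I).\tag{8}$$

Near $I$, let $h$ be the logarithm of the left side of (7) that equals $W_p-W_0$ for large $|\lambda|$. By Lemma 5 and Cauchy's estimates, $h$, $h'$ and $h''$ decay along $I$ faster than any power of $|\lambda|$. Moreover,
$$e^{h(0)}=e^{L(p)-L(0)},\qquad -h''(\lambda)=\sum_j\frac1{(\lambda+\lambda_j(p))^2}-\sum_j\frac1{(\lambda+\lambda_j(0))^2}.$$

For $1<\operatorname{Re}w<2$, Euler's beta integral gives
$$\int_I\frac{\lambda^{1-w}\,d\lambda}{(\lambda+\lambda_j)^2}=\Gamma(w)\Gamma(2-w)\,\lambda_j^{-w}.$$
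By (8), the integral of the absolute value is $O(|\lambda_j|^{-\operatorname{Re}w})$. By (4) we may sum over $j$, obtaining
$$\zeta_p(w)-\zeta_0(w)=-\frac1{\Gamma(w)\Gamma(2-w)}\int_I\lambda^{1-w}h''(\lambda)\,d\lambda.$$
The right side is holomorphic for $\operatorname{Re}w<2$. The usual spectral zeta function $\zeta_0$ of $X_0$ is meromorphic on $\mathbb C$ and regular at $0$, so the same holds for $\zeta_p$.

Finally, $1/(\Gamma(w)\Gamma(2-w))=w+O(w^2)$. Integrating by parts,
$$\zeta_p'(0)-\zeta_0'(0)=-\int_I\lambda\,h''(\lambda)\,d\lambda=-h(0).$$
Hence $\exp(-\zeta_p'(0))=e^{L(0)}e^{h(0)}=e^{L(p)}$. $\blacksquare$

**Proof of Theorem 2.** Step 1 gives an elliptic family with properties 1 and 2. It is unique by the identity principle, applied to $p\mapsto(\Delta_p\varphi)(x)$ for fixed $\varphi$ and $x$. By Theorem 3, the determinant $\det'\Delta_p=\exp(-\zeta_p'(0))=e^{L(p)}$ is defined and holomorphic on all of $P$.

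Kim defines the determinant using traces of Seeley's complex powers, which requires the principal symbol to avoid a sector. We check that his definition applies on the set in property 3 and agrees with ours.

Fix $k$, $E$ and $\theta_0\in(0,\pi)$. We claim that for small $\epsilon$ the symbol (3) has argument in $(-\theta_0,\theta_0)$ on that set. Otherwise there are counterexamples $(\mu_n,\nu_n)$ with $\|\mu_n-\nu_n\|_{C^2}\to0$. By Arzelà–Ascoli, a subsequence converges in $C^1$ to some $(\mu,\mu)$ with $\|\mu\|_\infty\le k$.

By (A), $(u_n,v_n)\to(u,\bar u)$ in $C^1$ on a compact fundamental domain, where $u=f^\mu$ is a $C^1$ diffeomorphism of $\mathbb H$. The symbols therefore converge, uniformly on unit covectors, to the positive function $4(\operatorname{Im}u)^2|\xi_u|^2$. This contradiction proves the claim.

The complex powers $\Delta_p^{-w}$, with the zero eigenvalue removed, thus exist and are of trace class for $\operatorname{Re}w>1$ [Sh, Ch. II]. By Lidskii's theorem that the trace is the sum of the eigenvalues [Si, Ch. 3], their trace is $\zeta_p(w)$. Moving the cut within the sector avoided by the symbol crosses only finitely many eigenvalues, which changes $\zeta_p'(0)$ by an element of $2\pi i\mathbb Z$. So the two definitions agree. $\blacksquare$

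## 5. Two consequences

**A formula for the extension.** Formula (6) continues $Z_p(s)$ analytically along the real axis to $s=1$, where it has a simple zero. It gives
$$\det{}'\Delta_p=\Phi(0)\,Z_p'(1)\qquad\text{for all }p\in P.$$
So the classical formula for $\det'\Delta$ holds on all of $QF(S)$, with lengths replaced by complex lengths.

**Invertibility of $\Delta_p+2$.** El Emam and Sagman [ES, Theorem D] proved that this operator is invertible for an open dense set of $p$, and expected it to be invertible for all $p$. (Their Laplacian has the opposite sign.) This follows from (7).

A quasi-Fuchsian group has critical exponent less than $2$ [Su], and its closed geodesics lie in the compact convex core. So $\sum_\gamma e^{-\delta\operatorname{Re}\ell_\gamma(p)}<\infty$ for some $\delta\in(1,2)$. The proof of Lemma 5 gives $|\ell_\gamma(p)|\le C\operatorname{Re}\ell_\gamma(p)$, with $C$ independent of $\gamma$. Hence the series for $W_p$ and $W_0$ are holomorphic near the half-line $\lambda\ge2$, and (7) holds there. Thus $D_p(2)\ne0$, so $\Delta_p+2$ is injective. It has index zero, so it is invertible.
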